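\documentclass[reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathcal G}\newcommand{\ua}{\uparrow}\newcommand{\da}{\downarrow}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[A quantization rule for complex magic angles]{A quantization rule for complex magic angles in chiral twisted graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a two-dimensional Bohr--Sommerfeld rule for the magic parameters of the chiral model with the Bistritzer--MacDonald potential. In a sector adjacent to the imaginary axis, it locates every large magic parameter up to $o(1)$ and gives its multiplicity. It implies a Weyl law with remainder $O(R)$ and a direction-dependent density. The rule applies to twisted bilayer graphene and to the two trilayers with equal or opposite twisting angles.
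\end{abstract}
\maketitle

\section{Introduction}

Sheets of graphene twisted against each other develop nearly flat electronic bands at special angles \cite{BM}. In the chiral limit \cite{TKV} the Hamiltonian is $\left(\begin{smallmatrix}0&D^*\\ D&0\end{smallmatrix}\right)$, and the bands can be exactly flat. For two sheets,
\[
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},\qquad
U(z)=\sum_{j=0}^2\omega^je^{\frac12(z\bar\omega^j-\bar z\omega^j)},\qquad \omega=e^{2\pi i/3}.
\]
For three sheets whose twisting angles have ratio $\tilde p/p$, with $p,\tilde p\in\ZZ\setminus\{0\}$, Becker, Humbert, Wittsten and Yang \cite{BHWY} studied
\begin{equation}\label{eq:D3}
D(\alpha_{12},\alpha_{23})=\begin{pmatrix}2D_{\bar z}&\alpha_{12}U(pz)&0\\ \alpha_{12}U(-pz)&2D_{\bar z}&\alpha_{23}U(\tilde pz)\\ 0&\alpha_{23}U(-\tilde pz)&2D_{\bar z}\end{pmatrix}.
\end{equation}
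A complex parameter is \emph{magic} if $D$ has a non-trivial kernel at every Bloch momentum. The smallest dimension of these kernels is its \emph{multiplicity}. We write $\mathcal A\subset\CC$ for the set of magic parameters of $D(\alpha)$.

Magic parameters are reciprocals of the eigenvalues of a compact non-normal operator \cite{BEWZ}. The first real one was located in \cite{WL}. Trace formul\ae\ and the transcendence of $\pi$ show that there are infinitely many, and infinitely many degenerate ones; see \cite{BHZ1,BHZ3} for two sheets, \cite{BHWY} for three, and \cite{Ze} for further trace formul\ae. These arguments do not say where the large magic parameters are. Computations show a very regular two-dimensional pattern. It is read in \cite{BHZ1,BHWY} as a sign of hidden integrability, and the survey \cite{Zw} calls its structure a mystery. The closest work is \cite{DZZ}, which gives a heuristic WKB argument for real parameters in a scalar model and a rigorous one in a separable model.

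We determine this pattern in a sector. It is governed by one function,
\begin{equation}\label{eq:G}
\G(\nu)=-i\beta+4\nu\log\nu+\nu\,G_0(\nu),\qquad \beta>0,\quad G_0\text{ holomorphic near }0,
\end{equation}
which is defined in Section \ref{s:action} by explicit integrals of $\sqrt{U(z)U(-z)}$. Its derivative is the logarithm of the nome of an elliptic curve. For small constants $\theta_0,\nu_1>0$, let $\mathcal Q$ be the set of $\lambda$ with $0<\arg\lambda<\theta_0$ that solve
\begin{equation}\label{eq:BS}
2\lambda\,\G\Big(\frac{2n+1}{4\lambda}\Big)=\pi i m\qquad\text{for some } n,m\in\ZZ,\quad 0<2n+1<4\nu_1|\lambda| .
\end{equation}

\begin{theo}[Quantization rule]\label{t:1}
There are $\theta_0,\nu_1>0$ with the following property. For every compact interval $I\subset(0,\theta_0)$ and every sufficiently small $\epsilon>0$ there is $R_0$ such that, if $\arg\lambda\in I$ and $|\lambda|\ge R_0$, then:
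\begin{enumerate}
\item if $i\lambda\in\mathcal A$, then $\operatorname{dist}(\lambda,\mathcal Q)<\epsilon$;
\item if $\lambda\in\mathcal Q$, then exactly one element of $\mathcal A$ lies within distance $\epsilon$ of $i\lambda$. It has multiplicity one for one parity of $m$, and multiplicity two for the other.
\end{enumerate}
\end{theo}

For small $\theta>0$ there is a unique small $\nu(\theta)\in e^{-i\theta}(0,\infty)$ with $\re\big(e^{i\theta}\G(\nu(\theta))\big)=0$. Set
\[
d(\theta)=\frac{4\,|\G(\nu)-\nu\G'(\nu)|^2}{\pi\,|\re\G'(\nu)|}\bigg|_{\nu=\nu(\theta)} .
\]

\begin{theo}[Weyl law]\label{t:2}
For every compact interval $I\subset(0,\theta_0)$,
\[
\#\big\{\alpha\in\mathcal A:\ |\alpha|\le R,\ \arg\alpha-\tfrac\pi2\in I\big\}=\frac{R^2}{2}\int_I d(\theta)\,d\theta+O(R).
\]
Up to $O(R)$, half of these parameters are simple and half are double. Moreover $d(\theta)\sim\beta^2/(\pi\log(1/\theta))$ as $\theta\to0$.
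\end{theo}

Since $\mathcal A=-\mathcal A=\overline{\mathcal A}$, both theorems hold in four sectors. The phase space volume for $D(\alpha)$ does not depend on $\arg\alpha$, so it cannot account for $d(\theta)$. For trilayers we obtain the following two results.

\begin{corr}\label{c:ttg}
Let $p=1$. If $\tilde p=-1$, Theorems \ref{t:1} and \ref{t:2} describe the magic parameters of \eqref{eq:D3} in the variable $\alpha=(\alpha_{12}^2+\alpha_{23}^2)^{1/2}$. If $\tilde p=1$ and $\alpha_{12}=\alpha_{23}$, they do so in the variable $\alpha=\alpha_{12}/\sqrt2$, with multiplicities two and four.
\end{corr}

\begin{theo}\label{t:3}
Fix $p,\tilde p$. Let $N_\varrho(R)$ count, with algebraic multiplicity, the $|\alpha_{12}|\le R$ for which $(\alpha_{12},\varrho\alpha_{12})$ is magic. Then $N_\varrho(R)=R^{2+o(1)}$ for every $\varrho\in\CC$ outside a set of Hausdorff dimension zero.
\end{theo}

\begin{rem}
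The opening $\theta_0$ is not explicit, and we prove nothing about the axes themselves. We expect \eqref{eq:BS}, with $\G$ continued analytically, to hold in the whole open quadrant. That would need global information on the function $\chi$ of Section \ref{s:action}, which we do not have.
\end{rem}

We view $D(\alpha)$ as a holomorphic structure on a rank two bundle, as in \cite{TKV,DZZ}, and find the limit of this bundle as $\alpha\to\infty$. The obvious WKB phase is not the right one. Stokes phenomena force it to have kinks along six short arcs that meet at the AA point. With these arcs as cuts, the limit is described by a flat line bundle on an elliptic curve, and flat bands occur when that line bundle is trivial.

The tools are adapted from other problems. The correction of the phase, the lenses and the Airy frames come from nonlinear steepest descent \cite{DZ,DKMVZ}, used partly in $\bar\partial$ form \cite{MM}, with Boutroux conditions as in \cite{Be}. The model at the AA point, and its solution by a vanishing lemma, are analogous to those for weak Freud weights \cite{KM}. The passage to a double cover is abelianization \cite{GMN}. In the scalar case, an obstacle problem for $\bar\partial$ appears in \cite{HSV}. Two-dimensional quantization rules near Lagrangian tori are in \cite{MS}. Theorem \ref{t:3} follows the plurisubharmonic method of \cite{Ch}.

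\smallsection{Notation}
Let $\Gamma_3=\frac{4\pi i}3(\omega\ZZ\oplus\omega^2\ZZ)$, $Y=\CC/\Gamma_3$ and $z_S=4\pi/(3\sqrt3)$. We use the points
\[
O=0,\qquad O'=\tfrac{4\pi i}{3},\qquad M=\tfrac{2\pi i}3,\qquad S=\omega z_S,\qquad S'=e^{i\pi/3}z_S .
\]
\emph{The hexagon} has vertices $e^{\pi ij/3}z_S$, and $\Delta$ is the open triangle $OSO'$. We write $W(u,v)=u_1v_2-u_2v_1$. The symbol $\sqrt V$ means the principal branch.

\smallsection{Outline of article}
\begin{itemize}
\item In Section \ref{s:phase}, we recall the symmetries and construct a global phase.
\item In Section \ref{s:wkb}, we construct exact solutions with WKB asymptotics.
\item In Section \ref{s:action}, we correct the phase and define $\G$.
\item In Section \ref{s:frames}, we build local frames with convergent transition matrices.
\item In Section \ref{s:proof}, we identify the limit and prove Theorems \ref{t:1} and \ref{t:2}.
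\item In Section \ref{s:ttg}, we treat trilayers.
\end{itemize}

\section{Symmetries and the phase function}\label{s:phase}

\subsection{Flat bands}
With $\alpha=i\lambda$, the equation $D(\alpha)u=0$ becomes
\begin{equation}\label{eq:main}
\partial_{\bar z}u=\tfrac\lambda2\,\mathbf Uu,\qquad \mathbf U=\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix}.
\end{equation}
Let $E\to Y$ be the flat bundle whose sections satisfy
\[
u\big(z+\tfrac{4\pi i}3(\omega n_1+\omega^2n_2)\big)=\operatorname{diag}(\omega^{n_1+n_2},\bar\omega^{n_1+n_2})\,u(z).
\]
A \emph{solution} is a local section of $E$ that satisfies \eqref{eq:main}. Solutions can be multiplied by holomorphic functions, and their Wronskians are holomorphic. The Bloch momentum of $E$ is not a Dirac point, so the following facts apply; see \cite{BEWZ}, \cite[Theorem 2]{Zw}, and the theta function argument in \cite[\S3.3, \S8.1]{BHWY}.
\begin{itemize}
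\item[(F1)] $i\lambda\in\mathcal A$ if and only if there is a non-zero solution on $Y$. The multiplicity is at most the dimension of the space of such solutions.
\item[(F2)] If a non-zero solution on $Y$ has two distinct zeros, the multiplicity is at least two.
\end{itemize}
The maps $\mathscr Cu(z)=u(\omega z)$ and $u\mapsto(u_2(-z),-u_1(-z))$ preserve solutions and Wronskians. They give a symmetry for each rotation of the hexagon. On the fibres over $S$ and $S'$, $\mathscr C$ has eigenvalues $\omega$ and $\bar\omega$.

\subsection{Complexification}
Replace $\bar z$ in $U$ by an independent variable $\zeta$. Solutions are then the restrictions to $\zeta=\bar z$ of holomorphic solutions of the ordinary differential equation $\partial_\zeta u=\frac\lambda2\mathbf U(z,\zeta)u$. Their Wronskians do not depend on $\zeta$. With $A=\frac{\sqrt3}4(z+\zeta)$ and $B=\frac3{4i}(z-\zeta)$,
\begin{equation}\label{eq:V}
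V(z,\zeta):=U(z,\zeta)U(-z,-\zeta)=2\cos2A-2\cos A\cos B-2\sqrt3\,i\sin A\sin B .
\end{equation}
On $Y$, the function $V$ vanishes only at $O,S,S'$.

\begin{lemm}\label{l:V}
Let $0<\im z<4\pi/3$ and $\zeta=\bar z+t$ with $t\geq0$. If $\im z\ne2\pi/3$, then $V\notin(-\infty,0]$. If $\im z=2\pi/3$ and $-\pi/3<A\le\pi/6$, then $V>0$.
\end{lemm}
\begin{proof}
Here $A$ is real and $B=B_0+iB_1$, with $B_0=\frac32\im z$ and $B_1=\frac34t$. Define real numbers $P,P'$ by $P\pm P'=2e^{\pm B_1}\cos(A\pm\frac\pi3)$. Then
\[
V=1+P^2-P'^2-2P\cos B_0+2iP'\sin B_0 .
\]
If $\sin B_0\ne0$ and $V$ is real, then $P'=0$ and $V=|P-e^{iB_0}|^2>0$. If $B_0=\pi$, then $V=(1+P+P')(1+P-P')$, and both factors are positive in the stated range.
\end{proof}

\subsection{The phase}
Let $\Sigma\to Y$ be the double cover, branched at $S$ and $S'$, on which $w=V^{1/2}$ is defined. Over the open hexagon it has two sheets. The \emph{$+$ sheet} is the one where $w\sim\frac{3i}2z$ at $O$, and it has $w=-\sqrt V$ on the triangle $OSS'$. Since $w$ is odd on each sheet, the sheets are exchanged across the edges of the hexagon. The group $\ZZ_6$ acts on $\Sigma$ by $(z,w)\mapsto(e^{i\pi/3}z,e^{i\pi/3}w)$. Let $\Delta_1,\dots,\Delta_6\subset\Sigma$ be the images of the lift of $\Delta$ on which $w=-\sqrt V$. Their projections tile $Y$.

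Let $\tau$ map the triangle $OS'S$ conformally onto the upper half-plane, sending $O,S',M,S$ to $0,1,\infty,-1$. Extended by reflection, it identifies $Y/\ZZ_3$ with the sphere, and $\tau\sim-cz^3$ at $O$, with $c>0$. The edges of the hexagon go to $\{\tau\in\RR:|\tau|\geq1\}$. Thus $\Sigma/\ZZ_3$ is the rational curve on which $(1-\tau^2)^{1/2}$ is defined.

\begin{lemm}\label{l:phi}
There is a unique continuous function $\varphi$ on $\Sigma$, odd under exchange of the sheets, with $\partial_{\bar z}\varphi=w/2$. It is $\ZZ_6$-invariant. The function $F=\re\varphi$ is positive on each $\Delta_j$ and vanishes on its boundary. On the $+$ sheet, $\varphi(O)=-i\beta$ with $\beta>0$.
\end{lemm}
\begin{proof}
The form $w\,d\bar z$ is $\ZZ_3$-invariant, and $\Sigma$ has no non-zero invariant holomorphic $1$-form. So $w\,d\bar z$ is $\bar\partial$-exact. Oddness fixes the constant, and uniqueness gives the invariance.

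A reflection $\iota$ in a horizontal or vertical mirror line satisfies $V\circ\iota=\bar V$, and lifts to $\Sigma$ by $w\mapsto\pm\bar w$. By uniqueness, $\varphi\circ\iota=\pm\bar\varphi$ in the horizontal case and $\varphi\circ\iota=\mp\bar\varphi$ in the vertical case. We have $V<0$ on $(0,z_S)$, and $V>0$ on the open segments $OO'$ and $SS'$. Hence $\re\varphi=0$ on $\partial\Delta$, and $\im\varphi=0$ on the boundary of the hexagon.

On the triangle $OMS$, where $0<-3A<B<\pi$, we have $4\partial_z\partial_{\bar z}\varphi=-\partial_zV/\sqrt V$. From \eqref{eq:V},
\begin{gather*}
\partial_zV=-\sqrt3\,\sin A\,(2\cos A+\cos B)-3i\cos A\sin B,\\
\im\big((\partial_zV)^2\,\overline V\big)=6\sqrt3\,\sin A\sin B\,(\cos B-\cos A)(\cos B-\cos3A)\ne0 .
\end{gather*}
So neither the real nor the imaginary part of $\partial_zV/\sqrt V$ vanishes inside $OMS$. The real part is positive on $SM$, and the imaginary part is negative on $OM$. By the reflections, $\re\varphi$ is strictly superharmonic on $\Delta_j$, and $\im\varphi$ is strictly subharmonic on the $+$ sheet. The maximum principle completes the proof.
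\end{proof}

Near $O$ on the $+$ sheet, the function $\varphi_O(z)=\varphi(z)-\frac12\int_0^{\bar z}w(z,\zeta)\,d\zeta$ is holomorphic and $\ZZ_6$-invariant. Hence $\varphi_O=-i\beta+O(\tau^2)$.

Near $S$, $V(z,\cdot)$ has a simple zero $\zeta_S(z)=\bar S+O((z-S)^2)$, and $\partial_\zeta V=\frac92$ at $(S,\bar S)$. Put $\varphi_S=\frac12\int_{\zeta_S(z)}^{\bar z}w\,d\zeta$. Then $\varphi-\varphi_S$ is holomorphic on $\Sigma$, odd and $\ZZ_3$-invariant. So, on the lift of $\Delta$,
\begin{equation}\label{eq:S}
\varphi-\varphi_S=(z-S)^{3/2}\big(c_S+O((z-S)^3)\big),\qquad c_S>0.
\end{equation}
The sign holds because $\varphi>0$ and $-\varphi_S\asymp|z-S|^{3/2}$ on $SM$.

\section{Exact WKB solutions}\label{s:wkb}

From now on $|\lambda|$ is large and $\arg\lambda$ is small. For a branch $w$ of $V^{1/2}$, let $\kappa^2=U/w$ and
\[
e=(\kappa,\kappa^{-1}),\qquad e^*=(i\kappa,-i\kappa^{-1}),\qquad W(e,e^*)=-2i .
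\]
These are eigenvectors of $\mathbf U$ with eigenvalues $w$ and $-w$, defined up to sign. The vector $e$ of the opposite branch is $\pm e^*$. For fixed $z$, a path $\zeta(t)$ is \emph{progressive} if $V\ne0$ and $\re(\lambda w\dot\zeta)\ge c|\lambda w\dot\zeta|$ along it, for a fixed $c>0$.

\begin{lemm}\label{l:wkb}
Let $\zeta(t)$, $0\le t\le T$, be progressive. Put $\rho=\partial_\zeta\kappa/\kappa$ and $\mu(t)=\sup_{[0,t]}|\rho/(\lambda w)|$, and suppose that $\mathcal E=\mu(T)+\int\mu|\rho|\,|d\zeta|$ is small. Then the solution that equals $e$ at $\zeta(0)$ is
\[
\exp\Big(\frac\lambda2\int w\,d\zeta\Big)\big((1+O(\mathcal E))e+O(\mathcal E)e^*\big).
\]
\end{lemm}
\begin{proof}
Write it as $u_0(e+\gamma e^*)$. Then $\gamma'=-\lambda w\gamma+i\rho(1+\gamma^2)$ and $u_0'/u_0=\lambda w/2-i\rho\gamma$. The first equation gives $|\gamma|\le2\mu/c$. Now integrate the second.
\end{proof}

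Fix a small $\delta>0$. Let $y(z,\zeta)$ be the solution that equals $e$ at $\zeta=\delta-z$, for the branch $w=-\sqrt V$. It is holomorphic in $z$ near $\overline\Delta$. By Lemma \ref{l:V}, the horizontal segment from $\delta-z$ to $\bar z$ is progressive. Therefore
\begin{equation}\label{eq:y}
y(z,\bar z)=\exp\Big(\frac\lambda2\int_{\delta-z}^{\bar z}w\,d\zeta\Big)\big(e+O(\lambda^{-1})\big)
\end{equation}
on any given compact subset of $\{0<\im z<\frac{4\pi}3,\ \re z<\frac\delta2\}\setminus(S+(-\infty,0])$, provided $\arg\lambda$ is small enough.

\subsection{The AA point}
With $\mathsf d=|z|^{1/2}+|\zeta|$,
\[
U(\pm z,\pm\zeta)=\pm\tfrac32z+\tfrac38\zeta^2+O(\mathsf d^5),\qquad V=-\tfrac94z^2+\tfrac9{64}\zeta^4+O(\mathsf d^7).
\]
Let $\Omega=\{|\arg z-\frac\pi2|\le\frac\pi4\}$, and let $z\in\pm\Omega$ with $|z|\le r_1\ll\delta$. On the segments from $\delta-z$ to $\bar z$ and to $0$ we have $|V|\asymp\mathsf d^4$, $|\arg V|\le2\pi/3$ and $|\rho|\lesssim1/\mathsf d$. So Lemma \ref{l:wkb} applies with $\mathcal E=O(|\lambda|^{-1}|z|^{-3/2})$. The segments arrive on the $+$ sheet if $z\in\Omega$, and on the $-$ sheet if $z\in-\Omega$. The line $\zeta=\delta-z$ is invariant under translation by $O'$, so the case $z\in-\Omega$ also describes $y$ near $O'$.

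Let $e_0(z)$ be the vector $e(z,0)$ of the $+$ sheet. It is holomorphic at $z=0$ and invariant under $z\mapsto\omega z$. A solution $u$ near $O$ is determined by its holomorphic \emph{coordinates} $(u_+,u_-)$, defined by $u(z,0)=u_+e_0+u_-e_0^*$. Let $y^*$ have coordinates $(0,1)$. On $\Omega$, let $y^\ua=y/y_+$, with coordinates $(1,\gamma^\ua)$. Rotation by $-\pi/3$ gives a solution $y^\da$ with coordinates $(1,\gamma^\da)$, where $\gamma^\da(z)=-\gamma^\ua(e^{i\pi/3}z)$. As functions of $\tau$, these are defined on sectors containing the upper and the lower half-plane, and $\gamma^\da(\tau)=-\gamma^\ua(-\tau)$.

\begin{lemm}\label{l:stokes}
There are a sign $\varsigma$ and a holomorphic function of $\tau^{1/2}$,
\[
\sigma=-\tfrac12\int_0^{\zeta_1(z)}w\,d\zeta=\sigma_0\tau^{1/2}+O(\tau),\qquad \sigma_0>0,
\]
where $\zeta_1(z)\sim2z^{1/2}$ is a zero of $V(z,\cdot)$, such that the following hold.
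\begin{enumerate}
\item If $|\arg z-\frac\pi3|\le\frac\pi{12}$, $|z|\le r_1$ and $|\lambda^2\tau|$ is large, then
\[
\gamma^\ua-\gamma^\da=\varsigma e^{-2\lambda\sigma}\big(1+O(|\lambda^2\tau|^{-1/2})\big).
\]
In particular $W(y^\ua,y^\da)=O(e^{-c_0|\lambda||z|^{3/2}})$ with $c_0>0$. This bound also holds on the opposite sector, for $y/y_-$ and its rotation.
\item In the variable $\eta=\lambda^2\tau$, the functions $\gamma^\ua,\gamma^\da$ converge to holomorphic functions $\gamma^\ua_\infty,\gamma^\da_\infty$ of modulus at most $1$. On $\RR\setminus\{0\}$, the difference $\gamma^\ua_\infty-\gamma^\da_\infty$ is real and has a constant sign.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Let $\tilde y$ be the rotation of $y$. Its initial point is near $e^{i\pi/3}\delta$. At $z=0$ the phases of $y$ and $\tilde y$ are $\mp\lambda\zeta^3/16$ to leading order. So the paths from the two initial points to $\zeta_*=e^{i\pi/6}\delta$, along which $\zeta^3$ is affine, are progressive for all small $z$. They arrive on opposite branches. In particular $W(y,\tilde y)\ne0$ for all small $z$.

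Evaluate this Wronskian at $\zeta_*$, and evaluate $y_+$ and $\tilde y_+$ at $\zeta=0$. The four paths form a loop around exactly one of the four small zeros $\zeta\sim2i^jz^{1/2}$ of $V$, namely $\zeta_1$. This gives
\[
W(y^\ua,y^\da)=2i(\gamma^\ua-\gamma^\da)=\pm2i\,e^{-2\lambda\sigma}(1+O(\mathcal E)).
\]
Since $t^{-2}U(t^2z,t\zeta)$ is holomorphic in $t^3$, the function $\sigma$ is holomorphic in $z^{3/2}$. Its leading term is $-\frac{3i}2z^{3/2}\int_0^1(1-t^4)^{1/2}dt$, which is positive for $\arg z=\pi/3$. The opposite sector is treated in the same way.

(2) Put $Z=\lambda^{2/3}z$ and $\xi=\lambda^{1/3}\zeta$. In the basis $e_0,e_0^*$ the equation converges locally uniformly to
\[
\partial_\xi u=\begin{pmatrix}\frac{3i}4Z&\frac3{16}\xi^2\\[2pt] \frac3{16}\xi^2&-\frac{3i}4Z\end{pmatrix}u .
\]
Let $Z$ be bounded and $K$ large. Lemma \ref{l:wkb}, applied on the part $|\xi|\ge K$ of the path, shows that at $|\xi|=K$ the direction of $y$ is close to $(1,-1)$. So every limit of the line spanned by $y$ is the line of solutions that decay as $\xi\to+\infty$. For these,
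\[
|u_+(0)|^2-|u_-(0)|^2=\tfrac32\im Z\int_0^\infty|u|^2\,d\xi .
\]
This gives the convergence and the bound. Complex conjugation gives $\gamma^\ua_\infty(-\bar\eta)=\overline{\gamma^\ua_\infty(\eta)}$. Hence $\gamma^\ua_\infty-\gamma^\da_\infty=2\re\gamma_\infty^\ua$ is real and even on $\RR$. It is a limit of zero-free holomorphic functions, and by (1) it is not identically zero. By Hurwitz's theorem it has no zeros.
\end{proof}

\section{The action function}\label{s:action}

On the $+$ sheet $|e^{\lambda\varphi(O)}|=e^{\beta\im\lambda}$, and this factor amplifies the jump in Lemma \ref{l:stokes}. We compensate by adding a holomorphic function $g$ to $\varphi$.

\subsection{Definition}
Put $X=\tau^2$, $\chi_0=\varphi_O-\sigma$ and $f(X)=-X(1-X)^{1/2}\chi_0'(X)$. Then $f$ is holomorphic in $X^{1/4}$, with leading term $\frac{\sigma_0}4X^{1/4}$. Let $\varepsilon$ be small, with small argument, and set $a=\varepsilon^2$, $b=\varepsilon^4$. Let $d\mathfrak m=dt/(\pi\sqrt{t(1-t)})$ on $[0,1]$. Define
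\begin{equation}\label{eq:g}
g'(X)=\mathcal R(X)\int\frac{f(bt)}{X-bt}\,d\mathfrak m(t),\qquad \mathcal R(X)=\Big(\frac{X-b}{X(1-X)}\Big)^{1/2},\qquad g=\int_1^Xg' .
\end{equation}
Here $\mathcal R$ has cuts $[0,b]$ and $[1,\infty)$, and is close to $1$ for $|b|\ll|X|\ll1$. We set $h=\varphi_O+g$ and $\chi=\chi_0+g=h-\sigma$. Since $\int(X-bt)^{-1}d\mathfrak m=(X(X-b))^{-1/2}$,
\begin{equation}\label{eq:chi}
\chi'(X)=-\mathcal R(X)\int\frac{f(X)-f(bt)}{X-bt}\,d\mathfrak m(t).
\end{equation}
The last integral is holomorphic for small $X$ with $|\arg(X/b)|<2\pi$. So $\chi'$ changes sign across $[0,b]$.

The function $g'$ changes sign across $[1,\infty)$ and is $O(X^{-3/2})$. So $dg$ extends from the $+$ sheet to an odd holomorphic differential on $\Sigma$, cut along the arcs over $\tau\in[-a,a]$. The function $g$ is defined and odd modulo $2\pi i\nu\ZZ$, where
\[
\nu=\frac1{2\pi i}\oint_{|X|=1/2}g'\,dX=\nu_0\varepsilon+O(\varepsilon^2),\qquad\nu_0=\frac{\sigma_0}4\int t^{1/4}d\mathfrak m>0 .
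\]
This $\nu$ is holomorphic in $\varepsilon$ near $0$, and we use it as the parameter. We define
\[
\G(\nu)=\chi(b),
\]
with $g(b)$ computed along the segment from $1$ to $b$. By \eqref{eq:chi}, the limits of $\chi$ at $X=0$ from the two sides of the cut are $\G\pm\pi i\nu$.

\begin{lemm}\label{l:G}
The form $\partial_bg'\,dX$ is a multiple of $(X(X-b)(1-X))^{-1/2}dX$. The function $\G$ has the form \eqref{eq:G}, and
\[
\G'(\nu)=-\pi\,\mathbf K(\sqrt{1-b})/\mathbf K(\sqrt b)=\log(b/16)+O(b),
\]
where $\mathbf K$ is the complete elliptic integral.
\end{lemm}
\begin{proof}
By analyticity we may take $b>0$. The function $\partial_bg'=\partial_b\chi'$ changes sign across both cuts. It is $O(X^{-3/4})$ at $0$, has at most inverse square root singularities at $b$ and $1$, and is $O(X^{-3/2})$ at infinity. Liouville's theorem gives the first claim. Since $\chi'(b)=0$, the derivatives $d\G/db$ and $d\nu/db$ are the corresponding elliptic integrals, and their ratio is as stated. Finally $g(b)=O(\varepsilon\log|\varepsilon|)$, so $\G\to-i\beta$ as $\nu\to0$. Integration gives \eqref{eq:G}.
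\end{proof}

For $\nu=te^{-i\theta}$, the function $\re(e^{i\theta}\G)$ equals $\beta\sin\theta$ at $t=0$, and has $t$-derivative $4\log t+O(1)$. This gives a smooth function $\nu(\theta)$, with $|\nu(\theta)|\sim\beta\theta/(4\log(1/\theta))$, for which the \emph{Boutroux conditions} hold:
\begin{equation}\label{eq:Bout}
e^{i\theta}\nu>0,\qquad\re(e^{i\theta}\G)=0 .
\end{equation}
From now on $\nu=\nu(\theta)$. Then $e^{i\theta}\varepsilon=|\varepsilon|(1+O(\varepsilon))$, and $\re(e^{i\theta}g)$ is single-valued. It tends to $0$ as $\theta\to0$, uniformly away from $O$.

\subsection{Sign conditions}
Write $X=b\xi$. The \emph{lens} is the set $\{|\arg\xi|\le\frac\pi8,\ |\arg(1-\xi)|\le\frac\pi8\}$.

\begin{lemm}\label{l:sign}
There is $L>2$ such that the following hold for small $r_1$ and all sufficiently small $\theta$.
\begin{enumerate}
\item $\re(e^{i\theta}\chi)$ is positive on the boundary of the lens, except at $\xi=0,1$, and negative for $1<\xi\le L$. Near $\xi=1$ we have $\chi=\G-\frac23x^{3/2}$, where $x$ is a local coordinate with $\arg x$ close to $\arg(\xi-1)$.
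\item $\re(e^{i\theta}h)>0$ for $|\xi|=L$. Also $|\re(e^{i\theta}h)|\le\frac{c_0}4|z|^{3/2}$ for $|\xi|\ge L$, $|z|\le r_1$.
\item Let $h^\ua$ be the continuation of $h$ from $0<\arg(\tau/a)<\pi$ to the sector $-\frac\pi4<\arg(\tau/a)<\frac{5\pi}4$. As $\tau\to0$,
\[
h^\ua(\tau)-h^\ua(0)=(\sqrt2\,\sigma_0+o(1))(-i\tau)^{1/2}.
\]
\end{enumerate}
\end{lemm}
\begin{proof}
For $|\xi|\le L$ and $|\arg\xi|\le\pi/2$, formula \eqref{eq:chi} gives
\[
\frac{e^{i\theta}}{|\varepsilon|}\frac{d\chi}{d\xi}=-(1+O(\varepsilon))\Big(\frac{\xi-1}\xi\Big)^{1/2}m_0(\xi),\qquad m_0(\xi)=\frac{\sigma_0}4\int\frac{d\mathfrak m(t)}{(\xi^{1/4}+t^{1/4})(\xi^{1/2}+t^{1/2})},
\]
and $|\arg m_0|\le\frac34|\arg\xi|$. This gives the claims of (1) about $\xi>1$ and about $x$.

Now drop the factor $1+O(\varepsilon)$. The real part of the primitive is then zero on $[0,1]$. In the upper half of the lens, its derivative in $\im\xi$ is $\re\big((\xi^{-1}-1)^{1/2}m_0\big)>0$. On the boundary it is therefore positive, and comparable to $|\xi|^{1/4}$ and $|1-\xi|^{3/2}$ near the two ends. The lower half is symmetric. By \eqref{eq:Bout}, $\re(e^{i\theta}\chi)$ vanishes at both ends. Integrating from the nearer end, we see that the factor $1+O(\varepsilon)$ does not affect the sign.

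For $|\xi|\ge2$ and $|X|\le\frac12$, \eqref{eq:g} gives $Xg'=\nu_0\varepsilon\big(1+O(|\xi|^{-1}+|X|+|\varepsilon|)\big)$. Also $\re(e^{i\theta}h(b))=\re(e^{i\theta}\sigma(a))=O(\varepsilon)$. Hence
\[
\re(e^{i\theta}h)=\nu_0|\varepsilon|(1+O(\varepsilon))\log|\xi|+O(|\varepsilon|+|z|^6).
\]
Since $|z|^{3/2}\asymp|\varepsilon||\xi|^{1/4}$, this proves (2).

For (3), rescale $t$ by $|\xi|$ in \eqref{eq:chi}, and use $\int_0^\infty\frac{1-t^{1/4}}{1-t}\,t^{-1/2}dt=\pi$. This gives $\chi-\chi(0)\sim-i\sigma_0\tau^{1/2}$ on the upper side of the cut, and $\chi-\chi(0)\sim i\sigma_0\tau^{1/2}$ on the lower side. Now add $\sigma$ and use that $h'(X)$ depends only on $\tau^2$.
\end{proof}

\section{Local frames}\label{s:frames}

Let $\lambda_k\to\infty$ with $\arg\lambda_k\to\theta\in(0,\theta_0)$, and put $\lambda=\lambda_k+s$. We use the function $g$ that belongs to the angle $\arg\lambda_k$. A \emph{period} is an element $c$ of $\G\ZZ+\pi i\nu\ZZ$. By \eqref{eq:Bout}, $\lambda_kc$ is imaginary. After passing to a subsequence, we may assume that
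\begin{equation}\label{eq:sub}
\big(2\lambda_k\nu,\ 2\lambda_k\G/(\pi i)\big)\longrightarrow(n_*,m_*)\quad\text{in }(\RR/4\ZZ)^2 .
\end{equation}
Then $e^{\lambda c}$ converges for each period, and we use the same symbol for its limit. All solutions below are holomorphic in $s$. All limits are locally uniform in $z$ and in $s\in\CC$.

Cut $\Sigma$ along the arcs over $\tau\in[-a,a]$, and reglue the sheets crosswise. The result is a double cover $\Sigma_\theta\to Y$. It is branched at $S$, $S'$ and the six ends of the arcs, and it is unbranched at $O$. We call these nine points \emph{special}. The quotient $\mathcal C=\Sigma_\theta/\ZZ_3$ is the elliptic curve on which $((1-\tau^2)(\tau^2-a^2))^{1/2}$ is defined.

\subsection{Away from the special points}

\begin{prop}\label{p:tiles}
Let $\theta_0$ be small, and remove from $\Sigma_\theta$ the preimages of small discs around the special points. The rest has a finite cover by open sets $\mathcal U_i$ carrying solutions $v_i$, both permuted by $\ZZ_3$, such that:
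\begin{enumerate}
\item $W(v_i,v_j)\to0$ on $\mathcal U_i\cap\mathcal U_j$;
\item $W(v_i,v_j)\to\pm2i\,e^{\lambda c}$, with $c$ a period, wherever $\mathcal U_i$ and $\mathcal U_j$ lie on opposite sheets.
\end{enumerate}
\end{prop}
\begin{proof}
We use closed tiles, with solutions defined near them, and thicken the tiles at the end. All choices are transported by $\ZZ_3$. The discs at $S$ and $S'$ have a small radius independent of $\theta$.

\emph{Outer tiles}, in $|z|\ge r_1$. Enlarge the part of the lifted triangle $\overline\Delta$ in this region slightly, inside the domain of \eqref{eq:y}. Make it include the arc $|\arg(z-S)|\le\frac{2\pi}3$ of the circle around $S$. On this tile, multiply $y$ by $\exp\lambda\big(\varphi+g-\frac12\int_{\delta-z}^{\bar z}w\,d\zeta\big)$, which is holomorphic in $z$. We obtain a solution of the form
\begin{equation}\label{eq:v}
v=e^{\lambda(\varphi+g)}(e+o(1)).
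\end{equation}
The symmetries give such tiles for all $\Delta_j$. What remains is a compact subset of $\{F<0\}$. Cover it by small discs in $\{F<0\}$. On each of them, a short progressive segment gives a solution of the form \eqref{eq:v}.

These tiles do not depend on $\theta$, and two of them meet only in $\{F<0\}$. There $\re(e^{i\theta}(\varphi+g))<0$ if $\theta_0$ is small. So (1) holds for them.

\emph{Inner tiles}, in $|z|\le r_1$. The rays $\tau\in a\RR$ divide each sheet into six sectors.
\begin{itemize}
\item[(a)] On the sectors of the $+$ sheet, use $e^{\lambda h}y^\ua$ and its rotations. Extend each sector across its two cuts, to include half of each lens on the $-$ sheet.
\item[(b)] On the sectors of the $-$ sheet with $|\xi|\ge L$, use $e^{-\lambda h}y/y_-$ and its rotations.
\item[(c)] On the sectors of the $-$ sheet with $|\xi|\le L$, outside the lenses, use $e^{-\lambda h}y^*$.
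\end{itemize}
The solutions (a) have the form \eqref{eq:v} by Section \ref{s:wkb}, and so do the solutions (b).

We check (1). Two tiles (a) meet on a ray beyond the end of a cut. There the Wronskian is $O(e^{2\lambda\chi})$ by Lemma \ref{l:stokes}, and it tends to $0$ by Lemma \ref{l:sign}(1) and (2). Two tiles (b) have Wronskian $O(e^{-c_0|\lambda||z|^{3/2}/2})$. Tiles (b) and (c) meet on $|\xi|=L$, with Wronskian $O(e^{-2\lambda h})\to0$. Two solutions (c) are proportional.

Let $h^\ua,h^\da$ be the continuations of $h$ from the two sides of a cut. Since $\chi'$ changes sign across it, $h^\ua+h^\da-2\sigma$ is a period. Tiles (a) and (c) meet on the boundary of a lens. On its upper half the Wronskian is $-2ie^{\lambda(h^\da-h^\ua)}=O(e^{-2\lambda\chi})\to0$, and the lower half is symmetric.

On $|z|=r_1$ an inner tile meets three kinds of outer tile. The first kind is a disc in $\{F<0\}$. The second carries a multiple of the same solution. The third carries a multiple of the solution of an adjacent sector, and then the estimate for two tiles (a) or (b) applies.

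For (2), use \eqref{eq:v} if neither tile is of type (c) and the point is not in a lens. For tiles (a) and (c), use $W(y^\ua,y^*)=-2i$. Inside a lens the two solutions are $e^{\lambda h^\ua}y^\ua$ and $e^{\lambda h^\da}y^\da$, and Lemma \ref{l:stokes}(1) applies.
\end{proof}

\subsection{At the special points}
For a pair of solutions $G=(G^1,G^2)$, write $W(G,v)=(W(G^1,v),W(G^2,v))$.

\begin{prop}\label{p:special}
On a disc around each special point there is a pair $G$ such that $W(G^1,G^2)$ tends to a non-zero constant. On an annulus around that point, $W(G,v_i)$ converges, and its limit is a non-zero constant times $e^{\lambda c}$ times
\begin{itemize}
\item $(x^{-1/4},x^{1/4})$ at a branch point, where $x$ is a local coordinate on $Y$;
\item $(1,0)$ on one sheet of $\Sigma_\theta$ and $(0,1)$ on the other, at $O$.
\end{itemize}
At $O$ we have $\mathscr CG=G$. At $S$ and $S'$ we have $\mathscr CG=(\omega^2G^1,\omega G^2)$, and $\mathscr C$ multiplies $x$ by $\omega$.
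\end{prop}

\begin{proof}[Proof at the branch points]
Suppose that $u_0,u_1,u_2$ are solutions on the disc with $u_0+u_1+u_2=0$ and $W(u_0,u_1)\to\pm2i$. Define $G$ by
\[
W(G,u_j)=\big(\lambda^{1/6}\omega^j\mathrm{Ai}(\omega^j\lambda^{2/3}x),\ \lambda^{-1/6}\omega^{2j}\mathrm{Ai}'(\omega^j\lambda^{2/3}x)\big),\qquad j=0,1,2 .
\]
This is consistent because the right-hand sides sum to zero. The Wronskian of two Airy functions is constant, so $W(G^1,G^2)$ has a non-zero constant limit. By the asymptotics of $\mathrm{Ai}$, the solution
\begin{equation}\label{eq:airy}
\exp\big(\tfrac23\lambda(\omega^jx)^{3/2}\big)\,u_j,\qquad|\arg(\omega^jx)|\le\tfrac{15}{16}\pi,
\end{equation}
has a Wronskian with $G$ of the required form. It remains to choose $u_j$ and $x$ so that tiles covering the annulus carry the solutions \eqref{eq:airy}, up to factors $\pm e^{\lambda c}(1+o(1))$. Any other $v_i$ is a combination of two of these with convergent coefficients.

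At the end $\tau=a$ of a cut, take $x$ from Lemma \ref{l:sign}(1), and
\[
u_0=(\gamma^\da-\gamma^\ua)e^{\lambda\sigma}y^*,\qquad u_1=-e^{\lambda\sigma}y^\da,\qquad u_2=e^{\lambda\sigma}y^\ua .
\]
By Lemma \ref{l:stokes}(1), these give the tile (c) and the two tiles (a).

At $S$, define $x$ by $\frac23x^{3/2}=\varphi-\varphi_S+g-g(S)$. By \eqref{eq:S}, this is a coordinate with $\arg x$ close to $\arg(z-S)$, if $\theta_0$ is small. Let
\[
\tilde u_0=\exp\Big(\frac\lambda2\int_{\zeta_S(z)}^{\delta-z}w\,d\zeta\Big)\,y,\qquad\tilde u_j=\mathscr C^j\tilde u_0 .
\]
These are solutions on the whole disc, and $\tilde u_0=e^{\lambda\varphi_S}(e+o(1))$ on the tile of $\Delta$.

Fix a small $\delta'>0$. Follow the horizontal path to $\bar S+\delta'$, and continue to $\bar S+\delta'e^{\pm i\pi/3}$ with $(\zeta-\bar S)^{3/2}$ affine. This path is progressive for all $z$ near $S$. Evaluating at $\bar S+\delta'e^{i\pi/3}$, where the phases of $\tilde u_0$ and $\tilde u_1$ are opposite, gives $W(\tilde u_0,\tilde u_1)\to\pm2i$ on the disc. By rotation, all three $W(\tilde u_j,\tilde u_{j+1})$ have the same limit. Let $u_j$ be $W(\tilde u_{j+1},\tilde u_{j+2})\tilde u_j$ divided by this limit. Then $\sum u_j=0$ and $\mathscr Cu_j=u_{j+1}$, which also gives the formula for $\mathscr CG$. The other branch points follow by symmetry.
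\end{proof}

\begin{proof}[Proof at $O$]
We seek solutions whose coordinates $(u_+,u_-)$ are holomorphic in $\tau$, for $|\tau|<r$, where $r\ll|a|$. Put $\eta=\lambda_k^2\tau$, and let
\[
H^\ua(\tau)=\lambda(h^\ua(\tau)-h^\ua(0)),\qquad H^\da(\tau)=H^\ua(-\tau).
\]
By Lemma \ref{l:sign}(3), $H^\ua\to\sqrt2\sigma_0(-i\eta)^{1/2}$ as a function of $\eta$. Near the positive axis, $H^\ua+H^\da=2\lambda\sigma$. Define
\[
\ell^\bullet=e^{H^\bullet}(u_--\gamma^\bullet u_+),\qquad\bullet\in\{\ua,\da\}.
\]
For $|\arg(\pm\eta)|\le\pi/8$ and $|\eta|$ large, Lemma \ref{l:stokes}(1) and evenness give
\begin{equation}\label{eq:ell}
\ell^\da=J\,e^{-H^\ua}u_++e^{H^\da-H^\ua}\ell^\ua,\qquad \ell^\ua=-J\,e^{-H^\da}u_++e^{H^\ua-H^\da}\ell^\da,
\end{equation}
where $J=\varsigma+O(|\eta|^{-1/2})$. Consider the three linear maps that send $(u_+,u_-)$ to
\[
(\ell^\ua,\ \varsigma e^{-H^\ua}u_+),\qquad(\ell^\ua,\ \ell^\da),\qquad(-\varsigma e^{-H^\da}u_+,\ \ell^\da).
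\]
We use the first for $\frac\pi{64}\le\arg\eta\le\frac{63\pi}{64}$, the second for $|\arg(\pm\eta)|\le\frac\pi8$, and the third on the reflection of the first sector. On the upper overlaps $\re(H^\ua-H^\da)\geq c|\eta|^{1/2}$, if $r$ is small, and symmetrically on the lower ones. By \eqref{eq:ell}, the maps differ on the overlaps by left factors $I+O(|\eta|^{-1/2})$. Their determinants are $-\varsigma+O(|\eta|^{-1/2})$.

An angular partition of unity glues the three maps to an invertible matrix $T_k(\eta)$ for $|\eta|\ge K$, with $K$ large. It converges locally smoothly to a matrix $T_\infty$. Since $\det T_\infty$ is nearly constant, $T_\infty$ extends to a smooth invertible matrix on $\CC$. Interpolating on $K\le|\eta|\le2K$, we extend $T_k$ so that $T_k\to T_\infty$ locally smoothly on $\CC$.

Put $\mathcal B_k=-(\partial_{\bar\eta}T_k)T_k^{-1}$ for $|\tau|<r$, and $\mathcal B_k=0$ elsewhere. Then $\mathcal B_k\to\mathcal B_\infty$ locally uniformly, and $|\mathcal B_k|\le C(1+|\eta|)^{-3/2}$. A pair $(u_+,u_-)$ is holomorphic exactly when $\partial_{\bar\eta}+\mathcal B_k$ annihilates its image under $T_k$. The operators
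\[
\mathcal K_k\phi(\eta)=-\frac1\pi\int\frac{\mathcal B_k(\eta')\phi(\eta')}{\eta-\eta'}\,d^2\eta'
\]
are compact on bounded continuous functions. They converge in norm to $\mathcal K_\infty$, and $|\mathcal K_k\phi|\le C\|\phi\|_\infty(1+|\eta|)^{-1/2}$.

We claim that $I-\mathcal K_\infty$ is injective. Let $\phi=\mathcal K_\infty\phi$. Iterating once gives $\phi=O(|\eta|^{-3/4})$, and $(u_+,u_-)=T_\infty^{-1}\phi$ is entire. Let $\mathsf h=\sqrt2\sigma_0\re(-i\eta)^{1/2}\geq0$ in the upper half-plane, extended evenly across $\RR$. By \eqref{eq:ell},
\[
|u_+|\le Ce^{\mathsf h}|\eta|^{-3/4},\qquad|u_--\gamma^\bullet_\infty u_+|\le Ce^{-\mathsf h}|\eta|^{-3/4}
\]
in the corresponding closed half-planes. Apply Cauchy's theorem to $\overline{u_+(\bar\eta)}\,(u_--\gamma_\infty^\bullet u_+)(\eta)$ in both half-planes, and subtract. This gives
\[
\int_\RR|u_+|^2(\gamma_\infty^\ua-\gamma_\infty^\da)\,d\eta=0 .
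\]
By Lemma \ref{l:stokes}(2), $u_+=0$. Then $u_-$ is entire and tends to $0$, so $u_-=0$. This proves the claim.

For large $k$ we can therefore solve $\mathcal N_k=I+\mathcal K_k\mathcal N_k$, and $\mathcal N_k\to I$ on $r/2\le|\tau|\le r$. Let $G$ have coordinates $T_k^{-1}\mathcal N_k$. We have $W(u,y^\bullet)=2i(u_--\gamma^\bullet u_+)$ and $W(u,y^*)=-2iu_+$, and $h^\ua(0),h^\da(0)$ are periods. So the limits of $W(G,v_i)$ are as stated. The limit of $W(G^1,G^2)$ on the annulus extends to the disc by the maximum principle.
\end{proof}

\section{Proof of the quantization rule}\label{s:proof}

\subsection{The limit bundle}
The pairs $(v_i,v_j)$ from opposite sheets and the pairs $G$ form a finite system of local frames $G_i^k$ of solutions on $Y$. The entries of the transition matrices $t_{ij}^k=(G_i^k)^{-1}G_j^k$ are quotients of Wronskians. By Propositions \ref{p:tiles} and \ref{p:special}, they converge to matrices $t_{ij}(z,s)$. These define holomorphic bundles $E_s$ on $Y$, with frames $G_i$ and an action of $\mathscr C$.

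Let $\psi_i$ be a partition of unity compatible with $\mathscr C$. In the frames $G_j$ and $G_j^k$, the map $\sum_i\psi_iG_i^kG_i^{-1}:E_s\to E$ has the matrix $\sum_i\psi_it_{ji}^kt_{ij}$, which tends to $I$ in $C^\infty$. So this map commutes with $\mathscr C$, and conjugates $\bar\partial-\frac\lambda2\mathbf U\,d\bar z$ to $\bar\partial_{E_s}+o(1)$. The same formula identifies $E_s$ with $E_{s_0}$, holomorphically in $s$ near any $s_0$.

On each eigenspace $\{\mathscr C=\omega^l\}$ we thus get holomorphic families of Fredholm operators $H^1\to L^2$ that converge in norm. They have index zero, because $\bar\partial$ is invertible on $E$. We apply the operator Rouch\'e theorem of Gohberg and Sigal \cite[\S C.4]{DyZw}. It says that, inside a circle on which the limit family is invertible, close families have the same total algebraic multiplicity of non-invertible points. So it suffices to find these points for $\bar\partial_{E_s}$.

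\subsection{Reduction to the elliptic curve}
By Proposition \ref{p:tiles}, in the limit $v_j=\pm e^{\lambda c}v_i$ on $\mathcal U_i\cap\mathcal U_j$. So any $v_i$ can be continued along paths to a multivalued object $v$ with constant monodromy.

We compute this monodromy on a basis of $H_1(\mathcal C,\ZZ)$. Let $\mathsf A$ be a loop on the $+$ sheet around $[-a,a]$, and $\mathsf B$ a loop around $[a,1]$. Along $\mathsf A$, the vector $e$ returns to itself and $g$ increases by $4\pi i\nu$. Along $\mathsf B$, the turn around $\tau=1$ changes $(\varphi+g,e)$ into $(-\varphi-g,\pm e^*)$. The turn around $\tau=a$ passes through the lens, and changes $e^{-\lambda h}y^*$ into $\pm e^{-2\lambda\G}e^{\lambda h}y^\ua$. For a suitable orientation of $\mathsf B$, the monodromies of $v$ are therefore
\[
e^{4\pi i\lambda\nu}\qquad\text{and}\qquad\epsilon_0\,e^{2\lambda\G}.
\]
The sign $\epsilon_0$ depends only on $\varsigma$ and on the continuation of $e$ along fixed paths. So it is independent of $\theta$ and of the sequence $\lambda_k$.

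To a section $u$ of $E_s$ we associate $\Psi=W(u,v)$. By Proposition \ref{p:special}, this identifies the holomorphic sections with the holomorphic functions that have the monodromy of $v$, are regular over $O$, and at each branch point equal $x^{-1/4}$ times a holomorphic function of $x^{1/2}$. Put
\[
\Psi_0=(1-\tau^2)^{1/4}(\tau^2-a^2)^{-1/4}.
\]
The Weierstrass function $\wp$ of $Y$ satisfies $\wp(\omega z)=\omega\wp(z)$. It has a double pole at $O$ and simple zeros at $S$ and $S'$. At $S$, $x^{3/2}$ is a coordinate on $\mathcal C$. We treat the three eigenspaces in turn.
\begin{itemize}
\item[$l=0$:] At $S$ the sections are generated, over functions of $x^3$, by $xG^1$ and $x^2G^2$. At $O$ they are generated by $G$. So the condition is that $\Psi/\Psi_0$ be holomorphic on $\mathcal C$.
\item[$l=2$:] The generators are $G^1,xG^2$ at $S$ and $z^2G$ at $O$. The condition is that $\wp\Psi/\Psi_0$ be holomorphic.
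\item[$l=1$:] The generators are $x^2G^1,G^2$ at $S$ and $zG$ at $O$. The condition is that $(1-\tau^2)^{1/2}\Psi/(\tau\wp\Psi_0)$ be holomorphic.
\end{itemize}
Along $(\mathsf A,\mathsf B)$, the function $\Psi_0$ has monodromies $(-1,1)$, and $(1-\tau^2)^{1/2}$ has monodromies $(1,-1)$. So the sections in the eigenspace $l$ are the sections of the flat line bundle on $\mathcal C$ with monodromies
\begin{equation}\label{eq:mono}
-e^{4\pi i\lambda\nu},\qquad\epsilon_l\,e^{2\lambda\G},\qquad\epsilon_2=\epsilon_0=-\epsilon_1 .
\end{equation}

A flat line bundle on an elliptic curve has a non-zero section exactly when some logarithms of its monodromies are the periods of a holomorphic differential. The section is then unique up to a factor. By Lemma \ref{l:G}, these periods are the multiples of $\partial_\nu(4\pi i\nu,2\G)=(4\pi i,2\G')$. With \eqref{eq:sub}, the condition becomes
\begin{equation}\label{eq:lin}
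2s\,(\G-\nu\G')+(n+\tfrac12-n_*)\,\G'=\pi i\,(m-m_*),\qquad n,m\in\ZZ,\quad(-1)^m=\epsilon_l .
\end{equation}
For small $\theta$ we have $\G-\nu\G'\ne0$ and $\re\G'\ne0$. So the solutions $s$ form a translate of a lattice, and different pairs $(n,m)$ give different points.

Each solution $s_0$ is algebraically simple. Otherwise the section would extend to a section modulo $(s-s_0)^2$, because all our identifications are holomorphic in $s$. Its logarithmic $s$-derivative would be a multivalued holomorphic function with additive periods $(4\pi i\nu,2\G)$. This would force $\G=\nu\G'$.

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{t:1}]
Take a bounded set of $s$, and $k$ large. By the above, \eqref{eq:main} has a global solution in the eigenspace $l$ at exactly one $s$ near each solution of \eqref{eq:lin}, and at no other $s$. That solution is unique up to a factor.

A solution with $l=2$ vanishes to second order at $O$, and multiplication by $\wp$ turns it into a solution with $l=0$. So these two eigenspaces give the same parameters. A solution with $l=0$ vanishes at $S$ and $S'$. By (F1) and (F2), each point of \eqref{eq:lin} therefore has exactly one magic parameter near it. Its multiplicity is two if $(-1)^m=\epsilon_0$, and one otherwise.

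We now describe $\mathcal Q$. If $\lambda$ solves \eqref{eq:BS}, then $\nu=(2n+1)/(4\lambda)$ satisfies \eqref{eq:Bout} with $\theta=\arg\lambda$, so $\nu=\nu(\theta)$. Hence $\mathcal Q$ is the preimage of $(\ZZ+\frac12)\times\ZZ$ under
\[
\mathcal J(\lambda)=\big(2\lambda\nu,\ 2\lambda\G(\nu)/(\pi i)\big)\in\RR^2,\qquad\nu=\nu(\arg\lambda).
\]
This map is smooth and homogeneous of degree one. Differentiating $\pi i\mathcal J_2=2\lambda\G(\mathcal J_1/2\lambda)$ gives
\begin{equation}\label{eq:dJ}
2(\G-\nu\G')\,d\lambda+\G'\,d\mathcal J_1=\pi i\,d\mathcal J_2 .
\end{equation}
So $\mathcal Q-\lambda_k$ also converges, point by point, to the set \eqref{eq:lin}, and the parities of $m$ agree. If the theorem failed, it would fail along a sequence $\lambda_k\to\infty$ with $\arg\lambda_k\in I$. A subsequence satisfies the assumptions of Section \ref{s:frames}, and this is a contradiction.
\end{proof}

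\begin{proof}[Proof of Theorem \ref{t:2}]
By \eqref{eq:dJ}, $|\det D\mathcal J|=d(\arg\lambda)\neq0$. Since $\mathcal J$ is homogeneous and $\mathcal J_1>0$, it is injective. By Theorem \ref{t:1}, up to $O(R)$ we must count the points of $(\ZZ+\frac12)\times\ZZ$ in the $R$-fold dilate of a fixed region with piecewise smooth boundary. Their number is the area plus $O(R)$, and each parity of $m$ contributes half. The asymptotics of $d$ follow from \eqref{eq:G} and $\log|\nu(\theta)|\sim\log\theta$.
\end{proof}

\section{Twisted trilayer graphene}\label{s:ttg}

\begin{proof}[Proof of Corollary \ref{c:ttg}]
We use two known reductions \cite{KKTV,PT}. Let $\tilde p=-1$ and $\alpha\ne0$. In the unknowns
\[
(\alpha_{12}u_1+\alpha_{23}u_3)/\alpha,\qquad u_2,\qquad(\alpha_{23}u_1-\alpha_{12}u_3)/\alpha,
\]
the operator \eqref{eq:D3} becomes $D(\alpha)\oplus2D_{\bar z}$.

Let $\tilde p=1$ and $\alpha_{12}=\alpha_{23}=\sqrt2\alpha$. The map $u\mapsto(u_1^2,\sqrt2u_1u_2,u_2^2)$ identifies the holomorphic bundle of \eqref{eq:D3} with the symmetric square of the bundle of $D(\alpha)$. If $\alpha\notin\mathcal A$, the protected states split the latter into line bundles of degree zero, so there is no flat band. If $\alpha\in\mathcal A$ has multiplicity $j$, the bundle is unstable. It then splits into line bundles of degrees $\pm j$ \cite{At}. The symmetric square has summands of degrees $2j,0,-2j$, and so its flat band has multiplicity $2j$.
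\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By \cite[\S3.2]{BHWY}, $\alpha\in\CC^2$ is magic exactly when $-1$ is an eigenvalue of a compact operator $T(\alpha)$. This operator is linear in $\alpha$, and its singular values are $O(|\alpha|j^{-1/2})$. If $\mu_j(\alpha)$ are its eigenvalues, Jensen's formula gives
\[
\mathcal M(\alpha):=\sum_j\log^+|\mu_j(\alpha)|=\frac1{2\pi}\int_0^{2\pi}\log\big|{\det}_3(I+e^{it}T(\alpha))\big|\,dt .
\]
So $\mathcal M$ is plurisubharmonic. Weyl's inequality gives $\mathcal M\le C|\alpha|^2$. The parameter $(p\alpha,0)$ is magic for each $\alpha\in\mathcal A$, so Theorem \ref{t:2} gives $\mathcal M(R,0)\ge cR^2$ for large $R$.

The domain $\{\mathcal M<4^j\}$ is balanced and pseudoconvex. So its Minkowski functional $\mathfrak p_j$ has a plurisubharmonic logarithm. For large $j$, the subharmonic functions $q_j(\varrho)=\log(2^j\mathfrak p_j(1,\varrho))$ satisfy
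\[
q_j\le C+\log^+|\varrho|,\qquad q_j(0)\ge-C .
\]
Let $\mathfrak n$ be a compactly supported measure that gives mass $O(r^t)$ to discs of radius $r$, for some $t>0$. The Riesz representation shows that $\int q_j^2\,d\mathfrak n$ is bounded. Hence $\sum q_j^2/j^2<\infty$, and $q_j=o(j)$, $\mathfrak n$-almost everywhere. By Frostman's lemma, $q_j(\varrho)=o(j)$ outside a set of Hausdorff dimension zero. For such $\varrho$,
\[
\int_0^RN_\varrho(t)\,\frac{dt}t=\mathcal M(R,R\varrho)=R^{2+o(1)} .
\]
Since $N_\varrho$ is increasing, $N_\varrho(R)=R^{2+o(1)}$.
\end{proof}

\end{document}
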